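\documentclass[12pt]{article}
\usepackage{fullpage, amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{restatedmainthm}{Theorem 1.1 (restated)}

\DeclareMathOperator{\success}{Suc}
\newcommand{\suc}[2]{\success_{#1, #2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A Short Proof of the Direct Product Theorem\\ for Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drucker's direct product theorem says that if $T$ queries cannot compute a Boolean function $f$ with probability above $1-\eps$ on a distribution $\mu$, then $\alpha\eps Tk$ queries cannot compute $k$ independent instances with probability above $(2^{\alpha\eps}(1-\eps))^k$. We give a short proof, with the same constants.

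The proof cuts a decision tree for $k$ inputs down to $k$ trees, one for each input, by keeping a single branch at every node that queries some other input. Keeping the heavier branch is enough, because $ab+a'b'\le (a+a')\max(b,b')$ for nonnegative numbers. No conditional distributions, martingales, or simulation of random inputs are needed. The same construction gives Drucker's threshold theorem and XOR lemma.
\end{abstract}

\section{Introduction}

\subsection{Direct product theorems}

Let $f$ be a function that no algorithm with a small query budget computes reliably. Given $k$ independent inputs and a larger budget, how likely is an algorithm to get all of $f^{\otimes k}(x^1,\ldots,x^k):=(f(x^1),\ldots,f(x^k))$ right? A \emph{direct product theorem (DPT)} shows that this probability is exponentially small in $k$. An \emph{XOR lemma} gives a similar bound on the advantage over guessing for $f^{\oplus k}(x^1,\ldots,x^k):=f(x^1)\oplus\cdots\oplus f(x^k)$.

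The early DPTs for query algorithms each had a restriction. In~\cite{IRW} the budget does not grow with $k$, in~\cite{NRS} each output has its own tree, and in~\cite{KSdW} the budget depends on the block sensitivity of $f$. Shaltiel~\cite{Sha} obtained ideal parameters for ``fair'' trees, which spend at most $T$ queries on each input. He also showed that these parameters fail for general trees. Drucker~\cite{Dru} then proved a DPT for all trees, with a tradeoff that Shaltiel's examples show to be essentially optimal. His proof follows $k$ supermartingales, which record the best chance of solving each input given the bits seen so far.

Later work has treated expected query cost, using the hardcore theorem~\cite{BKST}, and functions that are hard at every depth~\cite{Hoz}. The closest alternative to Drucker's argument is due to Ben-David and Blais~\cite{BB}, and was extended to other cost measures in~\cite{ABB}. They discount an algorithm's success exponentially in the number of queries it makes, and prove that the best discounted score is multiplicative. To do so they embed a real input at a random position and simulate the other inputs, query by query, under the distribution conditioned on the algorithm's success.

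\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{Dru}. Throughout, $T\ge 0$ is real, $k\ge1$ is an integer, $\eps>0$, and $\alpha\in(0,1]$. We write $\suc{T}{\mu}(f)$ for the highest probability with which a randomized algorithm making at most $T$ queries computes $f$ on an input drawn from $\mu$.

\begin{theorem}[{\cite[Theorem 1.1]{Dru}}]\label{main}
If $f$ is Boolean and $\suc{T}{\mu}(f)\le 1-\eps$, then
\[ \suc{\alpha\eps Tk}{\mu^{\otimes k}}(f^{\otimes k}) \ \le\ \left(2^{\alpha\eps}(1-\eps)\right)^k \ <\ (1-\eps+.84\alpha\eps)^k. \]
\end{theorem}

Drucker deduces his worst-case DPT from this statement by Yao's principle and majority voting, and we have nothing to change in that deduction. For his threshold DPT and XOR lemma he needs a further tool, the ``gambling lemma.'' Our construction replaces that tool as well. Let $B_{k,p}$ be the binomial distribution with $k$ trials and bias $p$.

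\begin{theorem}[{\cite[Theorem 1.4]{Dru}}]\label{threshold}
Let $f$ have any finite range, let $\suc{T}{\mu}(f)\le 1-\eps$, and let $\eta\in(0,1]$. On inputs from $\mu^{\otimes k}$, an algorithm with $\alpha\eps Tk$ queries gets $\eta k$ or more of the $k$ values right with probability at most $\Pr_{Y\sim B_{k,1-\eps}}[Y\ge(\eta-\alpha\eps)k]$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Dru}}, binomial form]\label{xor}
If $f$ is Boolean and $\suc{T}{\mu}(f)\le 1-\eps$, then
\[ \suc{\alpha\eps Tk}{\mu^{\otimes k}}(f^{\oplus k}) \ \le\ \frac12\left(1+\Pr_{Y\sim B_{k,1-2\eps}}[Y>(1-\alpha\eps)k]\right). \]
\end{theorem}

\subsection{Our methods}

The usual way to turn a tree for $k$ inputs into a tree for one input is to fix the other $k-1$ inputs in advance. We allow more freedom. At each node that queries another input we fix an answer \emph{for that node alone}, and the answers chosen in different parts of the tree need not agree. We call the result a \emph{pruning}. It is still a legitimate algorithm for the remaining input.

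The success probability of the original tree is a sum, over its leaves, of products of $k$ numbers. Working upward from the leaves and always keeping the heavier branch, we find $k$ prunings for which this sum of products is at most the corresponding product of sums (Lemma~\ref{prune}). Each of the $k$ sums is at most the success probability of a single-input algorithm, and the theorem follows.

The gain in simplicity is that the one induction concerns only a tree with numbers on its leaves. It does not mention $f$, $\mu$, or the query budget. Drucker's proof reduces to distributions of full support, shows that the inputs stay independent under conditioning, defines the optimal value of every partial execution, and analyzes the product of these values over time. Here independence is used once, to factor the probability of a leaf, and the other steps are absent. Compared with~\cite{BB}, there is no success-conditioned distribution, no random embedding, and no discount factor. The multiplicativity proved there is itself an immediate case of Lemma~\ref{prune}.

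Several ingredients are borrowed. Paying a factor of $2$ for each input that receives more than $T$ queries is Drucker's idea. Bounding a product of $k$ quantities one query at a time goes back to~\cite{NRS,Sha}, and the weight of a pruning is a combinatorial substitute for Drucker's ``fortune.'' Extracting single-input algorithms by inventing answers adaptively appears, in randomized form, in~\cite{BB}. Finally, for $k=2$ and unit weights, Lemma~\ref{prune} is the folklore fact that a read-once AND/OR formula on $N$ variables has a minterm and a maxterm whose sizes multiply to at least $N$. This is a counterpart, with maxima in place of minima, of the width--length inequality~\cite{Leh}. To our knowledge, the observation that this kind of inequality suffices for Theorem~\ref{main} is new.

\subsection{Organization of the paper}

Section~\ref{prelimsec} fixes notation, and Section~\ref{mainsec} contains the whole proof of Theorem~\ref{main}. Sections~\ref{thresholdsec} and~\ref{xorsec}, which are not needed for that proof, give Theorems~\ref{threshold} and~\ref{xor}. No outside results are used.

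\section{Preliminaries}\label{prelimsec}

A deterministic query algorithm is a finite binary \emph{decision tree}. Each internal node queries an input bit and has one child for each answer, and each leaf carries an output. A randomized algorithm is a distribution over such trees, each obeying the query bound. Its success probability on a fixed input distribution is an average over the trees, so upper bounds need only be proved for deterministic algorithms.

Let $\cD$ be a tree that queries $x^1,\ldots,x^k\in\{0,1\}^n$. For a node $v$ and $j\in[k]$, let $C_j(v)\subseteq\{0,1\}^n$ be the set of strings that agree with all the answers about $x^j$ on the path from the root to $v$. Thus
\begin{equation}\label{rect}
(x^1,\ldots,x^k)\text{ reaches }v \quad\Longleftrightarrow\quad x^j\in C_j(v)\text{ for every }j.
\end{equation}
For a leaf $\ell$, let $q_j(\ell)$ be the number of queries to $x^j$ on the path to $\ell$.

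\section{Proof of Theorem~\ref{main}}\label{mainsec}

A \emph{$j$-pruning} of $\cD$ is a subtree obtained by starting at the root, keeping both children of each node that queries $x^j$, and keeping exactly one child of each other internal node. Given weights $w_j(\ell)$ on the leaves of $\cD$, we write $w_j(\cE)$ for the total weight of the leaves in a $j$-pruning $\cE$.

\begin{lemma}[Pruning lemma]\label{prune}
For any tree $\cD$ and any weights $w_1(\ell),\ldots,w_k(\ell)\ge0$ on its leaves, there are $\cD_1,\ldots,\cD_k$, with $\cD_j$ a $j$-pruning of $\cD$, such that
\[ \sum_{\ell}\prod_{j=1}^k w_j(\ell)\ \le\ \prod_{j=1}^k w_j(\cD_j). \]
\end{lemma}

\begin{proof}
We use induction on the tree. A single leaf gives equality. Otherwise, say the root queries $x^1$, and let $a'_j$ and $a''_j$ be the weights of the $j$-prunings that induction provides for its two subtrees. To form $\cD_1$, attach both $1$-prunings to the root. To form $\cD_j$ for $j>1$, attach the heavier $j$-pruning. Then
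\[ \sum_{\ell}\prod_j w_j(\ell)\ \le\ \prod_j a'_j+\prod_j a''_j\ \le\ (a'_1+a''_1)\prod_{j>1}\max(a'_j,a''_j)\ =\ \prod_j w_j(\cD_j). \qedhere \]
\end{proof}

\begin{restatedmainthm}
If $f$ is Boolean and $\suc{T}{\mu}(f)\le 1-\eps$, then $\suc{\alpha\eps Tk}{\mu^{\otimes k}}(f^{\otimes k})\le(2^{\alpha\eps}(1-\eps))^k<(1-\eps+.84\alpha\eps)^k$.
\end{restatedmainthm}

\begin{proof}
Let $\cD$ make at most $\alpha\eps Tk$ queries, and let $b_j(\ell)$ be its $j$-th output at the leaf $\ell$. Put
\[ p_j(\ell):=\Pr_{y\sim\mu}[\,y\in C_j(\ell)\text{ and }f(y)=b_j(\ell)\,],\qquad
w_j(\ell):=\begin{cases} p_j(\ell) & \text{if } q_j(\ell)\le T,\\ p_j(\ell)/2 & \text{otherwise.}\end{cases} \]

Every $j$-pruning $\cE$ has $w_j(\cE)\le1-\eps$. Indeed, run $\cE$ on a single input $y$: answer queries to $x^j$ by querying $y$, and at any other node move to the only child. This walk ends at a leaf $\ell$ of $\cE$ exactly when $y\in C_j(\ell)$, and it then outputs $b_j(\ell)$ after $q_j(\ell)$ queries. Whenever the next query would exceed the budget $T$, stop and output a random bit instead. This $T$-query algorithm computes $f$ on $\mu$ with probability at least $w_j(\cE)$, which proves the claim.

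At each leaf, the set $H(\ell):=\{j: q_j(\ell)>T\}$ satisfies
\begin{equation}\label{count}
|H(\ell)|\ \le\ \frac{\alpha\eps Tk}{\lfloor T\rfloor+1}\ <\ \alpha\eps k.
\end{equation}
So by Eq.~\ref{rect}, Eq.~\ref{count}, and Lemma~\ref{prune}, in that order,
\[ \Pr[\cD\text{ succeeds}]\ =\ \sum_\ell\prod_j p_j(\ell)\ \le\ 2^{\alpha\eps k}\sum_\ell\prod_j w_j(\ell)\ \le\ 2^{\alpha\eps k}(1-\eps)^k. \]

For the numerical bound, guessing shows that $\eps\le1/2$. On $(0,1/2]$, convexity gives $2^t\le1+2(\sqrt2-1)t<1+.84t$. Hence $2^{\alpha\eps}(1-\eps)<1-\eps+.84\alpha\eps$.
\end{proof}

We remark that other weights give other known results. For a fair tree no weight is halved, and we obtain Shaltiel's bound $(1-\eps)^k$. With $w_j(\ell):=\lambda^{q_j(\ell)}p_j(\ell)$ for $\lambda\in(0,1]$, the left side of Lemma~\ref{prune} is the discounted success probability of $\cD$, and $w_j(\cD_j)$ is that of $\cD_j$. This is the hard direction of the Tensorization Lemma of~\cite{BB}, with correctness as the score.

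\section{Threshold direct product theorems}\label{thresholdsec}

\subsection{Pruning for monotone payoffs}

The induction in Lemma~\ref{prune} used only that a product is linear and nondecreasing in each factor. So it applies to other expressions too. Let $\Phi$ be a real function on the subsets of $[k]$ that is nondecreasing under inclusion. For vectors $0\le a\le m$ in $\mathbb{R}^k$, compared coordinatewise, put
\[ F(a,m)\ :=\ \sum_{Z\subseteq[k]}\Phi(Z)\prod_{j\in Z}a_j\prod_{j\notin Z}(m_j-a_j). \]
This is linear in each pair $(a_j,m_j)$. For fixed $m$ it is nondecreasing in $a_j$, since the coefficient of $a_j$ is a nonnegative combination of the differences $\Phi(Z\cup\{j\})-\Phi(Z)$. For a node $v$ of $\cD$, let $m_j(v):=\mu(C_j(v))$.

\begin{lemma}\label{monotone}
Let $p\in[0,1]$. Suppose that $0\le w_j(\ell)\le m_j(\ell)$ for all $j,\ell$, and that for each $j$, every $j$-pruning $\cE$ has $w_j(\cE)\le p$. Then
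\[ \sum_\ell F(w(\ell),m(\ell))\ \le\ \mathbb{E}[\Phi(Z)], \]
where $Z$ contains each $j\in[k]$ independently with probability $p$.
\end{lemma}

\begin{proof}
Build prunings of the subtree at each node $v$ exactly as in Lemma~\ref{prune}, and let $a(v)$ be the vector of their weights. We claim that $a(v)\le m(v)$, and that the leaves below $v$ contribute at most $F(a(v),m(v))$ to the sum. This is clear if $v$ is a leaf.

Say $v$ queries $x^1$ and has children $v',v''$. Then
\[ (a_1(v),m_1(v))\ =\ (a_1(v'),m_1(v'))+(a_1(v''),m_1(v'')). \]
For $j>1$, the three nodes have the same $m_j$, and $a_j(v)=\max(a_j(v'),a_j(v''))$. So $a(v)\le m(v)$. Now take the sum $F(a(v'),m(v'))+F(a(v''),m(v''))$, and in both terms raise $a_j$ to $a_j(v)$ for every $j>1$. The sum does not decrease, and by linearity in $(a_1,m_1)$ it becomes $F(a(v),m(v))$. This proves the claim.

At the root every $m_j$ is $1$ and every $a_j$ is at most $p$. Raising each $a_j$ to $p$ gives $\mathbb{E}[\Phi(Z)]$.
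\end{proof}

\subsection{Proof of Theorem~\ref{threshold}}

\begin{proof}
Define $\cD$, $p_j(\ell)$, and $H(\ell)$ as in Section~\ref{mainsec}. Let $w_j(\ell):=p_j(\ell)$ for $j\notin H(\ell)$, and $w_j(\ell):=0$ otherwise. Running a $j$-pruning as before, with an arbitrary output when the budget runs out, shows that its weight is at most $1-\eps$.

By Eq.~\ref{rect}, the product $\prod_{j\in Z}w_j(\ell)\prod_{j\notin Z}(m_j(\ell)-w_j(\ell))$ is the probability that $\cD$ reaches $\ell$ and that $Z$ is exactly the set of indices outside $H(\ell)$ on which it is right. If $\cD$ is right on at least $\eta k$ inputs, then this set has $|Z|\ge(\eta-\alpha\eps)k$, by Eq.~\ref{count}. Apply Lemma~\ref{monotone} with $p:=1-\eps$ and with $\Phi$ the indicator of this last condition.
\end{proof}

\section{Proof of the XOR lemma}\label{xorsec}

\begin{proof}[Proof of Theorem~\ref{xor}]
Let $\cD$ be a tree for $f^{\oplus k}$ with at most $\alpha\eps Tk$ queries, and define $H(\ell)$ as before. Put
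\[ \beta_j(\ell)\ :=\ \Bigl|\sum_{y\in C_j(\ell)}\mu(y)(-1)^{f(y)}\Bigr|\ \le\ m_j(\ell). \]
By Eq.~\ref{rect}, $2\Pr[\cD\text{ succeeds}]-1\le\sum_\ell\prod_j\beta_j(\ell)$. Let $w_j(\ell):=\beta_j(\ell)$ for $j\notin H(\ell)$, and $w_j(\ell):=0$ otherwise.

Run a $j$-pruning $\cE$ on $y\sim\mu$. Output the likelier value of $f$ on $C_j(\ell)$ on reaching a leaf $\ell$, and output a random bit if the budget $T$ runs out first. The sets $C_j(\ell)$, for leaves $\ell$ of $\cE$, partition $\{0,1\}^n$. So this algorithm succeeds with probability
\[ \sum_{\ell\in\cE}\frac{m_j(\ell)+w_j(\ell)}{2}\ =\ \frac{1+w_j(\cE)}{2}, \]
and therefore $w_j(\cE)\le1-2\eps$.

Let $\Phi(Z)$ be the indicator of $|Z|>(1-\alpha\eps)k$. All terms of $F(w(\ell),m(\ell))$ are nonnegative. By Eq.~\ref{count}, the term for $Z=[k]\setminus H(\ell)$ equals $\prod_{j\notin H(\ell)}\beta_j(\ell)\prod_{j\in H(\ell)}m_j(\ell)$, which is at least $\prod_j\beta_j(\ell)$. Lemma~\ref{monotone}, with $p:=1-2\eps$, completes the proof.
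\end{proof}

\section{Questions for future work}

\begin{enumerate}
\item Pruning requires each node to depend on only one of the $k$ inputs. Is there a useful analogue for parity decision trees, where one query can involve several inputs?
\item Drucker also proves a DPT for decision tree size. Is there a choice of leaf weights for which Lemma~\ref{prune} gives that theorem, with his constants, as directly as it gives Theorem~\ref{main}?
\end{enumerate}

\end{document}
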